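\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\iprod}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Stochastic billiards]{Stochastic billiards: Convergence rates and Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a convex body in $\rr^d$, let a particle move through it along straight lines, leaving the boundary after each collision in a random direction drawn from the cosine law. The collision points form a Markov chain, called the stochastic billiard or running shake-and-bake, which is used to sample from the surface measure. Mixing bounds polynomial in the dimension have so far required bounded curvature, which excludes all polytopes. We prove that on every convex body the chain has absolute spectral gap at least $cr^2/(d^2C_P)$. Here $r$ is the inradius, $C_P$ is the Poincar\'e constant of the body and $c$ is universal. Boxes attain this order. For a body of diameter $D$ we also show that $O\big((dD/r)^2\log(dD/r)\big)$ steps suffice from an explicit cold start. The proofs compare the Dirichlet energy of the billiard with that of a Gaussian Gibbs sampler in the interior, by way of an exact formula for the former as a mixture of Gaussian smoothings.
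\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\rr^d$, $d\ge2$, and let $\sigma$ be the normalized surface measure on its boundary. The task is to generate a random point with law $\sigma$. For a polytope given by linear inequalities, such points serve, for example, to identify the nonredundant constraints. There is a Markov chain for this task that needs neither a step size nor rejections. From $x\in\partial K$, choose an inward direction with density proportional to the cosine of its angle with the normal, follow it until the boundary is met again, and repeat.

Probabilists call this chain the stochastic billiard or the Knudsen random walk \cite{Evans,CPSV}. In operations research it is the running shake-and-bake algorithm, proposed for polytopes by Boender et al.\ in 1991 \cite{Boender}. These works study convergence to $\sigma$, but give no rate that is polynomial in the dimension. Much more is known about hit-and-run, the corresponding chain in the interior of $K$. Write $r$ for the inradius of $K$, $D$ for its diameter, and $C_P\le D^2/\pi^2$ for the Poincar\'e constant of the uniform distribution on $K$. Lov\'asz and Vempala \cite{LV} bounded the relaxation time of hit-and-run by $O(d^2D^2/r^2)$, and Kook and Vempala \cite{KV} recently improved this to $O(d^2C_P/r^2)$. Does the billiard obey similar bounds?

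The closest earlier result is due to Dieker and Vempala \cite{DV}. They assume that every boundary point lies on a ball of radius $r_*$ contained in $K$, and obtain by a conductance argument a mixing time of order $d^2D^2/r_*^2$ from a warm start. The planar estimates of F\'etique \cite{Fetique} for smooth tables also depend on curvature. For a polytope $r_*=0$, so the bound of \cite{DV} says nothing about the bodies for which the algorithm was designed. A mixing bound for polytopes, with explicit dependence on the dimension and the number of facets, is still listed as missing in the recent paper \cite[Section 1.3]{BSB}.

We answer this question for all convex bodies. If $p_k$ is the law of the chain after $k$ steps, Theorem \ref{thm:gap} gives
\begin{equation}\label{eq:intro}
\chi^2(p_k\mid\sigma)\le\Big(1-\frac{c\,r^2}{d^2C_P}\Big)^{2k}\chi^2(p_0\mid\sigma),\qquad k\in\mathbb N,
\end{equation}
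for a universal $c>0$. Neither the curvature nor the number of facets appears, and the chain need not be made lazy. Since $r\ge r_*$ and $C_P\le D^2/\pi^2$, this also strengthens the bound of \cite{DV} for smooth bodies. A computation for boxes, in Example \ref{ex:box}, shows that the rate in \eqref{eq:intro} has the right order.

The initial laws that are easy to produce may have a $\chi^2$ divergence exponential in $d$, and then \eqref{eq:intro} alone costs another factor of $d$. Theorem \ref{thm:cold} removes this factor from the bound in terms of the diameter. For instance, if the first point is found by shooting a random ray from the center of a largest inscribed ball, then $O\big((dD/r)^2\log(dD/r)\big)$ steps are enough.

\subsection{The billiard as a Gibbs sampler and its connection to Gaussian noise}

The lazy billiard is a two-step Gibbs sampler: it draws a line through the current point, and then an endpoint of the resulting chord. Capdeville, Kim and Pal \cite[Section 4]{CKP} analyze a different two-step Gibbs sampler, which approximates a mirror Langevin diffusion. They change variables, bound its Dirichlet energy from below by that of the Gibbs sampler for additive Gaussian noise, and conclude with the strong data processing inequality of Klartag and Ordentlich \cite{KO}. Our argument has a similar outline. The Gaussian sampler is the proximal sampler of \cite{LST,CCSW}, studied for convex bodies in \cite{KVZ}.

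In \cite{CKP} the comparison is a pointwise inequality between joint densities. This cannot work here, since the billiard lives on a null set and never moves between two points of the same facet. Our change of variables acts on functions instead. To a function $f$ on $\partial K$ we attach a divergence-free vector field $G$ on $\rr^d$, which off the boundary is the gradient of the double layer potential of $f$. The Dirichlet energy of $f$ turns out to be a constant multiple of
\[
\int_0^\infty\norm{G*N(0,t^2I)}_{L^2(\rr^d)}^2\,dt .
\]
Because $G$ is harmonic off $\partial K$, noise of size $t$ can be undone at distance $t$ from the boundary, at a cost independent of the dimension. This gives the comparison with the Gaussian sampler in Theorem \ref{thm:comp}. To return from the interior to the boundary we prove a drift inequality, Lemma \ref{lem:drift}, which uses only the concavity of the distance to $\partial K$. It takes the place of the curvature assumption.

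Several ingredients are classical. The energy formula is an instance of the Plancherel identity for the ray transform of vector fields \cite{Shara}, and is related to a formula of Banchoff and Pohl \cite{BP}. Bounding the boundary values of a harmonic function by its distance-weighted energy is the square function estimate of Dahlberg \cite{Dahlberg}. We need it with explicit constants, and our proof is modeled on the integration by parts in \cite{DKPV}, using the divergence-free Newton tensor \cite{Reilly}. Distance-weighted energies are also central to \cite{KV}. Theorem \ref{thm:cold} goes through a super Poincar\'e inequality \cite{Wang} and a Nash-type iteration \cite{DSC}. The negative spectrum is controlled by odd cycles, as in \cite{DS}.

Finally, $\sigma$ can be approximately sampled in polynomial time by other means, namely by perturbing uniform points of the interior \cite{NN}. Our subject is the billiard itself, whose stationary law is exactly $\sigma$. We treat only the cosine reflection law.

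\section{Preliminaries}

The letters $c,C$ denote positive universal constants that may change from line to line. We write $\ball^d$ and $\sph^{d-1}$ for the unit ball and sphere, and $\E_\theta$ for the average over a uniform $\theta\in\sph^{d-1}$. The norm of a matrix is the Hilbert--Schmidt norm.

\subsection{Convex bodies and the distance to the boundary}

Let $K$ be compact and convex with nonempty interior $K^\circ$. Denote its volume by $V$, its surface measure by $dS$ and its surface area by $S$, so that $\sigma=dS/S$. The outer unit normal $n(x)$ exists for $\sigma$-a.e.\ $x$. Place the origin at the center of a largest inscribed ball. Then $r\ball^d\subseteq K\subseteq D\ball^d$.

Let $\varrho$ be the signed distance to $\partial K$, positive in $K^\circ$. It is concave and $1$-Lipschitz on $\rr^d$, with $\abs{\nabla\varrho}=1$ a.e.\ and $\max\varrho=\varrho(0)=r$. In particular,
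\begin{equation}\label{eq:shrink}
\varrho\ge(1-t)r\quad\text{on } tK,\qquad 0\le t\le1 .
\end{equation}
By concavity, $m:=-\Delta\varrho$ is a nonnegative Radon measure, and
\begin{equation}\label{eq:m}
\int\phi\,dm=\int\nabla\phi\cdot\nabla\varrho\,dx
\end{equation}
for every compactly supported Lipschitz $\phi$. The convex bodies $\{\varrho\ge a\}$ tend to $K$ as $a\to0$, so their boundary measures converge weakly to $dS$ \cite[Section 4.2]{Schneider}. By the coarea formula, for continuous $\phi$ and either choice of sign,
\begin{equation}\label{eq:shell}
\lim_{a\downarrow0}\frac1a\int_{\{a<\pm\varrho<2a\}}\phi\,dx=\int_{\partial K}\phi\,dS .
\end{equation}
The coarea formula and the monotonicity of surface area give $V\le rS$. Also $d\cdot V=\int x\cdot n\,dS\ge rS$. Hence
\begin{equation}\label{eq:kappa}
\kappa:=\frac{d\cdot V}{rS}\in[1,d].
\end{equation}

Let $\mu$ be the uniform probability on $K$, and let $C_P$ be the best constant in $\Var_\mu(h)\le C_P\int\abs{\nabla h}^2d\mu$. We will use
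\begin{equation}\label{eq:CP}
\frac{r^2}{2d}\le C_P,\qquad \frac{D^2}{8d^2}\le C_P\le\frac{D^2}{\pi^2}.
\end{equation}
The upper bound is the Payne--Weinberger inequality \cite{PW}. For the lower bounds, linear test functions show that the covariance matrix of $\mu$ is at most $C_PI$. Its trace is at least $r^2d/(d+2)$, because balls minimize the second moment among sets of given volume. Moreover, a centered convex body with identity covariance lies in $\sqrt{d(d+2)}\,\ball^d$ \cite[Theorem 4.1]{KLS}, so $D^2\le4d(d+2)C_P$.

\subsection{Stochastic billiards and random lines}

\begin{definition}
The stochastic billiard is the following Markov chain $(X_k,\ k\ge0)$ on $\partial K$. Given $X_k=x$, draw $\theta\in\sph^{d-1}$ with density proportional to $(-\theta\cdot n(x))_+$, and let $X_{k+1}$ be the other endpoint of the chord of $K$ from $x$ in the direction $\theta$. We denote its transition operator by $P$.
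\end{definition}

The transition density with respect to $dS(y)$ is
\begin{equation}\label{eq:kernel}
\mathsf k(x,y)=\frac{\iprod{x-y,n(x)}\iprod{y-x,n(y)}}{\abs{\ball^{d-1}}\,\abs{x-y}^{d+1}} .
\end{equation}
Thus a chain started at a point with a unique normal almost surely stays among such points. The density is symmetric, so $P$ is a self-adjoint contraction of $L^2(\sigma)$.

From now on, expectations involving $(X_0,X_1)$ refer to the stationary chain. For $y\in\theta^\perp$, let $x^-$ and $x^+$ be the points where the line $y+\rr\theta$ enters and leaves $K$. The projection of $\partial K$ onto $\theta^\perp$ has Jacobian $\abs{\theta\cdot n}$. Hence, for $\Phi\ge0$,
\begin{equation}\label{eq:lines}
\E\,\Phi(X_0,X_1)=\frac1{a_dS}\,\E_\theta\int_{\theta^\perp}\Phi(x^-,x^+)\,dy,
\end{equation}
where only lines meeting $K^\circ$ are counted, and
\[
a_d:=\E_\theta(\theta_1)_+=\frac{\abs{\ball^{d-1}}}{\abs{\sph^{d-1}}}=\frac{\abs{\sph^{d-2}}}{(d-1)\abs{\sph^{d-1}}}\in\Big[\frac1{2d},\frac12\Big].
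\]
The two ends of the spectrum of $P$ are governed by the forms
\begin{align*}
\cE(f)&:=\tfrac12\E\big(f(X_0)-f(X_1)\big)^2=\iprod{f,(I-P)f}_{L^2(\sigma)},\\
\cE^+(f)&:=\tfrac12\E\big(f(X_0)+f(X_1)\big)^2=\iprod{f,(I+P)f}_{L^2(\sigma)} .
\end{align*}
The first is the Dirichlet energy. Both are continuous on $L^2(\sigma)$, in which restrictions of functions in $C^\infty(\rr^d)$ are dense.

\subsection{The Gaussian Gibbs sampler}

Fix $\eps>0$. Let $Z\sim\mu$ and, given $Z=z$, let $Y$ have the density $q_\eps(\cdot\mid z)$ of $N(z,\eps I)$. Resampling $Z$ from its conditional law given $Y$ defines a reversible chain on $K$, with Dirichlet energy
\[
\tE_\eps(h):=\E\,\Var\big(h(Z)\mid Y\big).
\]
We need three facts about it. First, the strong data processing inequality \cite[Theorem 1.1]{KO} states that $\Var(\E[h(Z)\mid Y])\le(1+\eps/C_P)^{-1}\Var_\mu(h)$ for all $h\in L^2(\mu)$. Equivalently,
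\begin{equation}\label{eq:sdpi}
\Var_\mu(h)\le(1+C_P/\eps)\,\tE_\eps(h).
\end{equation}
Second, the law of $Z$ given $Y$ is a Gaussian with covariance $\eps I$ restricted to a convex set. The Brascamp--Lieb inequality \cite{BL} therefore gives, for smooth $h$,
\begin{equation}\label{eq:BL}
\tE_\eps(h)\le\eps\int\abs{\nabla h}^2d\mu .
\end{equation}
Third,
\begin{equation}\label{eq:capacity}
\norm h_{L^2(\mu)}^2\le\tE_\eps(h)+e^{D^2/\eps}\norm h_{L^1(\mu)}^2 .
\end{equation}
Indeed, let $q_\eps(y)$ be the density of $Y$. For $z\in K$, Jensen's inequality gives
\[
\int\frac{q_\eps(y\mid z)^2}{q_\eps(y)}dy\le\iint\frac{q_\eps(y\mid z)^2}{q_\eps(y\mid z')}dy\,d\mu(z')=\int e^{\abs{z-z'}^2/\eps}d\mu(z')\le e^{D^2/\eps}.
\]
Now $\E[h(Z)\mid Y]=\int h(z)\,q_\eps(Y\mid z)q_\eps(Y)^{-1}d\mu(z)$. By Minkowski's inequality its second moment is at most $e^{D^2/\eps}\norm h^2_{L^1(\mu)}$, which is \eqref{eq:capacity}.

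\section{The rate of convergence of the stochastic billiard}

Let $p_k$ be the law at time $k$ of the billiard with initial law $p_0$. Recall that $\chi^2(p\mid\sigma)=\norm{dp/d\sigma-1}^2_{L^2(\sigma)}$ if $p\ll\sigma$, and that it is infinite otherwise.

\begin{theorem}\label{thm:gap}
There is a universal constant $c>0$ such that, for every $d\ge2$, every convex body $K\subset\rr^d$ and every $f\in L^2(\sigma)$ with mean zero,
\[
\norm{Pf}_{L^2(\sigma)}\le\Big(1-\frac{c\,r^2}{d^2C_P}\Big)\norm f_{L^2(\sigma)} .
\]
In particular, \eqref{eq:intro} holds.
\end{theorem}

\begin{theorem}\label{thm:cold}
There is a universal constant $C$ such that, for every $d\ge2$, every convex body $K\subset\rr^d$ and every $\delta\in(0,1)$, we have $\chi^2(p_k\mid\sigma)\le\delta$ whenever
\[
k\ge C\,\frac{d^2D^2}{r^2}\left(\frac1d\log\big(1+\chi^2(p_0\mid\sigma)\big)+\log\frac{dD}{r\delta}\right).
\]
\end{theorem}

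\begin{remark}
If $\mu$ has identity covariance, then $r\ge1$ by \cite[Theorem 4.1]{KLS}, and $C_P\le C$ by the recently proved Kannan--Lov\'asz--Simonovits conjecture \cite[Theorem 1.1]{BKL}. The relaxation time is then $O(d^2)$. Nothing else in this paper depends on \cite{BKL}.
\end{remark}

\begin{example}\label{ex:start}
Let $0<r_0\le r$. Take a point with $\varrho\ge r_0$, and let $p_0$ be the law of the exit point of a uniformly directed ray from it. This law has density at most $r_0^{1-d}/\abs{\sph^{d-1}}$ with respect to $dS$, while $S\le\abs{\sph^{d-1}}D^{d-1}$. Thus $dp_0/d\sigma\le(D/r_0)^{d-1}$.

Alternatively, let $K$ be a polytope, and start at a fixed point of one facet, at distance at least $r_0$ from all the others. Then \eqref{eq:kernel} gives $dp_1/d\sigma\le2d(D/r_0)^{d-1}$.

In both cases Theorem \ref{thm:cold} shows that $C(dD/r)^2\log\big(dD/(r_0\delta)\big)$ steps bring the $\chi^2$ divergence below $\delta$.
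\end{example}

\begin{example}\label{ex:box}
Let $d\ge5$, $L\ge1$ and $K=[-1,1]^{d-1}\times[-L,L]$. Then $r=1$ and $C_P=4L^2/\pi^2$. The function $f(x)=x_d$ has $\Var_\sigma(f)\ge L^2/3$.

Condition on the facet containing $X_0$. The cosine law is the law of the direction of a vector $g$ with density proportional to $(-g\cdot n)_+e^{-\abs g^2/2}$. The coordinates of $g$ are independent, and $\E g_d^2\le2$. Write $X_1=X_0+t^*g$. At least $d-2$ of the indices $j<d$ are tangent to the facet. For these, the times $t_j$ at which the $j$th coordinate of $X_0+tg$ leaves $[-1,1]$ are independent of one another and of $g_d$. They satisfy
\[
\mathrm P(t_j>t)=\E\big(1-t\abs{g_j}/2\big)_+\le(1+ct)^{-1},
\]
because the middle expression is decreasing, has negative slope at zero, and is $O(1/t)$ at infinity. Since $t^*\le\min_jt_j$,
\[
\cE(f)\le\int_0^\infty\frac{2t\,dt}{(1+ct)^{d-2}}=\frac{2}{c^2(d-3)(d-4)} .
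\]
So the spectral gap is at most $Cr^2/(d^2C_P)$, and Theorem \ref{thm:gap} is sharp for every such box. For $L\ge\sqrt d$ the gap is of order $r^2/(d^2D^2)$. The example also shows that no bound can depend on the dimension and the number of facets alone.
\end{example}

\subsection{The method of comparison}

Both theorems rest on the following result, proved in Section \ref{sec:comp}. Recall $\kappa$ from \eqref{eq:kappa}, and set
\[
\beta:=12d+400D^2/r^2 .
\]

\begin{theorem}\label{thm:comp}
There is a linear map $T:C^\infty(\rr^d)\to C^\infty(K)$ with $T1=1$ such that, for every $f$ and every $\eps>0$,
\begin{enumerate}[(a)]
\item $\kappa\,\tE_\eps(Tf)\le12\,(d^2\eps/r^2)\,\cE(f)$;
\item $\norm f^2_{L^2(\sigma)}\le16\kappa\norm{Tf}^2_{L^2(\mu)}+\beta\,\cE(f)$;
\item $\kappa\norm{Tf}_{L^1(\mu)}\le(dD/r)\norm f_{L^1(\sigma)}$.
\end{enumerate}
\end{theorem}

Part (a) says that one step of the billiard dissipates, up to a constant, at least as much energy as one Gaussian step with variance $r^2/d^2$.

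\begin{proof}[Proof of Theorem \ref{thm:gap}]
\textbf{Step 1.} (The top of the spectrum.) Apply (b) to $f-\int Tf\,d\mu$, then use \eqref{eq:sdpi} and (a). This gives
\[
\Var_\sigma(f)\le\Big(\frac{192\,d^2(\eps+C_P)}{r^2}+\beta\Big)\cE(f).
\]
Take $\eps=r^2/d^2$. By \eqref{eq:CP}, $\eps\le C_P$ and $\beta\le3224\,d^2C_P/r^2$. By density,
\begin{equation}\label{eq:top}
\Var_\sigma(f)\le4000\,\frac{d^2C_P}{r^2}\,\cE(f),\qquad f\in L^2(\sigma).
\end{equation}
This already settles the lazy chain.

\medskip\noindent\textbf{Step 2.} (The bottom of the spectrum.) In the Appendix we deduce from \eqref{eq:top} that
\begin{equation}\label{eq:bottom}
\norm f^2_{L^2(\sigma)}\le C\,\frac{d^2C_P}{r^2}\,\cE^+(f),\qquad f\in L^2(\sigma).
\end{equation}
As $P$ is self-adjoint, \eqref{eq:top} and \eqref{eq:bottom} give the bound on its norm. Finally, $dp_k/d\sigma=P^k(dp_0/d\sigma)$ by reversibility, and \eqref{eq:intro} follows.
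\end{proof}

In Step 1 one could also let $\eps\downarrow0$, where \eqref{eq:sdpi} reduces to the Poincar\'e inequality. The next proof uses Gaussian samplers at a whole range of noise levels, raising $\eps$ as the chain approaches equilibrium.

\begin{proof}[Proof of Theorem \ref{thm:cold}]
Put $N=d^2D^2/r^2$. Since $D\ge2r$ and $d\ge2$, we have $\beta\le203N/d$. Let $\ell>0$, and apply \eqref{eq:capacity} to $Tf$ with $\eps=D^2/\ell$. Together with Theorem \ref{thm:comp} and $\kappa\ge1$, this yields
\begin{equation}\label{eq:super}
\norm f^2_{L^2(\sigma)}\le\frac{400N}{\min(\ell,d)}\,\cE(f)+16Ne^\ell\norm f^2_{L^1(\sigma)} .
\end{equation}
By density, \eqref{eq:super} holds on all of $L^2(\sigma)$.

We may assume $\chi^2(p_0\mid\sigma)<\infty$. Let $f_k=dp_k/d\sigma$. The sequence $u_k=\norm{f_k}^2_{L^2(\sigma)}=1+\chi^2(p_k\mid\sigma)$ is nonincreasing. The function $g=f_k+f_{k+1}$ satisfies $g\ge f_k\ge0$ and $\norm g_{L^1(\sigma)}=2$, and
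\[
\cE(g)=\iprod{f_k,(I+P)(I-P^2)f_k}\le2(u_k-u_{k+1}).
\]
Let $\ell_k=\log\big(u_k/(128N)\big)$. If $\ell_k>0$, apply \eqref{eq:super} to $g$ with $\ell=\ell_k$. The last term equals $u_k/2$, so
\[
\ell_k-\ell_{k+1}\ge\frac{u_k-u_{k+1}}{u_k}\ge\frac{\min(\ell_k,d)}{1600N}.
\]
It therefore takes at most $1+1600Nd^{-1}\log u_0$ steps to reach $\ell_k\le d$, and at most $1+1600N\log d$ more to reach $\ell_k\le1$. At that time $\chi^2(p_k\mid\sigma)\le128eN$. By Theorem \ref{thm:gap} and $C_P\le D^2$, another $CN\log(N/\delta)$ steps finish the proof.
\end{proof}

\section{A Gaussian comparison for the Dirichlet energy}\label{sec:comp}

We begin with the geometric estimate that replaces bounded curvature. For a polytope, the measure $m$ is carried inside $K$ by the points with two or more nearest facets. Such points come arbitrarily close to the boundary. The lemma controls their contribution by integrals whose weight vanishes on $\partial K$.

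\begin{lemma}\label{lem:drift}
For every bounded nonnegative $\phi\in C^1(K^\circ)$,
\[
r\int_{K^\circ}\phi\,dm\le d\int_{K^\circ}\varrho\,\phi\,dm+D\int_{K^\circ}\varrho\abs{\nabla\phi}dm .
\]
\end{lemma}

\begin{proof}
Assume first that $\phi$ has compact support in $K^\circ$. Let $\varrho_\eta$ be a mollification of $\varrho$ at scale $\eta$. It is smooth and concave. Put
\[
m_\eta=-\Delta\varrho_\eta,\qquad A_\eta=\nabla^2\varrho_\eta+m_\eta I .
\]
The eigenvalues of $-\nabla^2\varrho_\eta$ are nonnegative and sum to $m_\eta$. So the eigenvalues of $A_\eta$ lie in $[0,m_\eta]$ and sum to $(d-1)m_\eta$. Each column of $A_\eta$ has zero divergence. Therefore
\[
\mathrm{div}(\varrho_\eta A_\eta x)=m_\eta\big(x\cdot\nabla\varrho_\eta+(d-1)\varrho_\eta\big)+\tfrac12\,x\cdot\nabla\big(\abs{\nabla\varrho_\eta}^2-1\big).
\]
By concavity, $x\cdot\nabla\varrho_\eta(x)\le\varrho_\eta(x)-\varrho_\eta(0)$. Multiply by $\phi$, integrate by parts, and use $\abs{A_\eta x}\le Dm_\eta$ on $K$. We obtain
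\begin{align*}
\varrho_\eta(0)\int\phi\,m_\eta\,dx\le{}& d\int\varrho_\eta\phi\,m_\eta\,dx+D\int\abs{\varrho_\eta}\abs{\nabla\phi}m_\eta\,dx\\
&+\frac12\int\mathrm{div}(x\phi)\big(1-\abs{\nabla\varrho_\eta}^2\big)dx .
\end{align*}
As $\eta\downarrow0$, we have $\varrho_\eta\to\varrho$ uniformly, $m_\eta dx\to m$ vaguely, and $\abs{\nabla\varrho_\eta}\to1$ boundedly and a.e. The claim follows for compactly supported $\phi$.

For general $\phi$, choose $\zeta_a\in C^1_c(K^\circ)$ with values in $[0,1]$, equal to $1$ on $\{\varrho\ge a\}$, and with $\abs{\nabla\zeta_a}\le C/a$. Apply the inequality to $\zeta_a\phi$. The additional term is at most $CD\sup\phi\cdot m(\{0<\varrho<a\})$. It tends to zero with $a$, because $m(K)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Fix $f\in C^\infty(\rr^d)$.

\medskip\noindent\textbf{Step 1.} (Change of variables.) For $z\in K^\circ$, let $x^+(z,\theta)$ be the exit point of the ray from $z$ in the direction $\theta$. Define
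\[
w(z):=\E_\theta f\big(x^+(z,\theta)\big),\qquad Tf(z):=w(\lambda z),\qquad\lambda:=1-\frac1{2d}.
\]
Then $T$ is linear, $T1=1$ and $\lambda^d\ge1/2$. Integrating along lines and using \eqref{eq:lines},
\[
\int_K\abs{Tf}\le2\int_K\abs w\le2\,\E_\theta\int_{\theta^\perp}\abs{x^+-x^-}\abs{f(x^+)}dy\le2Da_dS\norm f_{L^1(\sigma)} .
\]
Since $a_d\le1/2$, this proves (c).

Next let $F=1_K\nabla f$, and for $z\in\rr^d$ let
\[
v(z):=\int\frac{(z-x)\cdot F(x)}{\abs{\sph^{d-1}}\abs{z-x}^d}\,dx=-\E_\theta\int_0^\infty\theta\cdot F(z+t\theta)\,dt .
\]
The field $F$ is bounded with compact support, and the kernel is locally integrable. Hence $v$ is continuous on $\rr^d$. At infinity, $v=O(\abs z^{1-d})$ and $\nabla v=O(\abs z^{-d})$. The second expression shows that $v=f-w$ on $K^\circ$. Thus $w$ extends continuously to $K$, and
\begin{equation}\label{eq:jump}
f=w+v\quad\text{on }\partial K .
\end{equation}

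The kernel defining $v$ is the gradient of the fundamental solution of the Laplacian. With the convention $\hat F(\xi)=\int e^{-ix\cdot\xi}F(x)dx$, we therefore have $\widehat{\nabla v}=\xi(\xi\cdot\hat F)/\abs\xi^2$. So
\[
G:=F-\nabla v
\]
lies in $L^2(\rr^d;\rr^d)$, and $\hat G(\xi)$ is the projection of $\hat F(\xi)$ onto $\xi^\perp$. In particular, $G$ has zero divergence. It equals $\nabla w$ on $K^\circ$ and $-\nabla v$ on $K^c$. Consequently $w$ is harmonic on $K^\circ$, $v$ is harmonic on $K^c$, and the components of $G$ are harmonic off $\partial K$. It also follows that $Tf$ is smooth on $K$.

\medskip\noindent\textbf{Step 2.} (The energy as a Gaussian mixture.) Let $G_t$ be the convolution of $G$ with $N(0,t^2I)$. We claim that, with norms in $L^2(\rr^d)$,
\begin{equation}\label{eq:mixture}
S\,\cE(f)=2\sqrt\pi\int_0^\infty\norm{G_t}^2dt=4\sqrt\pi\int_0^\infty t^2\norm{\nabla G_t}^2dt .
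\end{equation}
We have $f(x^+)-f(x^-)=\int_\rr\theta\cdot F(y+t\theta)\,dt$. As a function of $y\in\theta^\perp$, the right side has Fourier transform $\theta\cdot\hat F(\xi)$, $\xi\in\theta^\perp$. By \eqref{eq:lines} and Plancherel's theorem,
\begin{align*}
2a_dS\,\cE(f)&=(2\pi)^{1-d}\,\E_\theta\int_{\theta^\perp}|\theta\cdot\hat F(\xi)|^2d\xi\\
&=(2\pi)^{1-d}\,|\sph^{d-2}|\int_0^\infty s^{d-2}\,\E\,|\theta\cdot\hat F(s\omega)|^2\,ds,
\end{align*}
where $(\theta,\omega)$ is a uniformly distributed orthonormal pair. Given $\omega$, the vector $\theta$ is uniform on the unit sphere of $\omega^\perp$. Averaging over $\theta$ first replaces $|\theta\cdot\hat F(s\omega)|^2$ by $|\hat G(s\omega)|^2/(d-1)$. By the formula for $a_d$,
\[
S\,\cE(f)=\frac{\pi}{(2\pi)^d}\int_{\rr^d}\frac{|\hat G(\xi)|^2}{\abs\xi}\,d\xi .
\]
Now \eqref{eq:mixture} follows from $|\hat G_t|^2=e^{-t^2\abs\xi^2}|\hat G|^2$ and
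\[
\int_0^\infty e^{-t^2\abs\xi^2}dt=\frac{\sqrt\pi}{2\abs\xi},\qquad\int_0^\infty t^2\abs\xi^2e^{-t^2\abs\xi^2}dt=\frac{\sqrt\pi}{4\abs\xi}.
\]

\medskip\noindent\textbf{Step 3.} (The comparison.) Put
\[
J:=\int_K\varrho\abs{\nabla w}^2dx,\qquad J':=\int_{K^c}\abs\varrho\abs{\nabla v}^2dx .
\]
We show that
\begin{equation}\label{eq:square}
J+J'\le3S\,\cE(f).
\end{equation}
Let $\tau\ge0$ be $1$-Lipschitz with compact support in $\rr^d\setminus\partial K$, and let $J_\tau=\int\tau\abs G^2$. Integrating by parts in $\int\tau^3G\cdot\Delta G=0$ gives $\int\tau^3\abs{\nabla G}^2\le3\int\tau^2\abs G\abs{\nabla G}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cacc}
\int\tau^3\abs{\nabla G}^2\le9J_\tau .
\end{equation}
Let $W_t=(\tau-t)_+G$. This is a Lipschitz curve in $L^2$ that vanishes for large $t$, and $\partial_tW_t=-1_{\{\tau>t\}}G$ for a.e.\ $t$. Moreover, $\abs{\nabla W_t}\le1_{\{\tau>t\}}\abs G+(\tau-t)_+\abs{\nabla G}$ a.e. Using \eqref{eq:cacc},
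\[
\int_0^\infty\norm{\partial_tW_t}^2dt=J_\tau,\qquad\int_0^\infty\norm{\nabla W_t}^2dt\le(1+\sqrt3)^2J_\tau .
\]
We have $\partial_tG_t=t\Delta G_t$, and $G_t\to G$ in $L^2$ as $t\downarrow0$. Hence, by \eqref{eq:mixture},
\begin{align*}
J_\tau=-\int_0^\infty\frac{d}{dt}\iprod{G_t,W_t}dt
&=\int_0^\infty\big(t\iprod{\nabla G_t,\nabla W_t}-\iprod{G_t,\partial_tW_t}\big)dt\\
&\le\left(\frac{1+\sqrt3}{(4\sqrt\pi)^{1/2}}+\frac1{(2\sqrt\pi)^{1/2}}\right)\sqrt{S\,\cE(f)\,J_\tau}.
\end{align*}
The constant in parentheses is less than $1.6$, so $J_\tau\le3S\,\cE(f)$. Taking $\tau(x)=\min\{(\abs{\varrho(x)}-1/j)_+,(j-\abs x)_+\}$ and letting $j\to\infty$ proves \eqref{eq:square}.

By \eqref{eq:shrink}, for $\lambda\le t<1$,
\begin{equation}\label{eq:dilate}
\int_K\abs{(\nabla w)(tz)}^2dz\le2\int_{tK}\abs{\nabla w}^2\le\frac{2J}{(1-t)r}.
\end{equation}
Take $t=\lambda$, and use \eqref{eq:BL} and \eqref{eq:square}:
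\[
\tE_\eps(Tf)\le\frac\eps V\cdot\frac{4dJ}{r}\le\frac{12\,\eps\,d\,S}{rV}\,\cE(f).
\]
Multiplying by $\kappa$ gives (a).

\medskip\noindent\textbf{Step 4.} (Return to the boundary.) Let $M:=\int_{K^\circ}w^2dm$, which is finite. We first show that
\begin{equation}\label{eq:green}
\int_{\partial K}w^2dS=M+2J,\qquad\int_{\partial K}v^2dS\le2J' .
\end{equation}
For $a>0$, put $\psi(s)=\min\{1,(s-a)_+/a\}$ and $\Psi(s)=\int_0^s\psi$. Apply \eqref{eq:m} to $\psi(\varrho)w^2$. Since $\psi(\varrho)\nabla\varrho=\nabla\Psi(\varrho)$ and $\Delta w^2=2\abs{\nabla w}^2$,
\[
\int\psi(\varrho)w^2dm=\frac1a\int_{\{a<\varrho<2a\}}w^2dx-2\int\Psi(\varrho)\abs{\nabla w}^2dx .
\]
The same computation with $\psi(-\varrho)v^2$ gives
\[
0\le\int\psi(-\varrho)v^2dm=2\int\Psi(-\varrho)\abs{\nabla v}^2dx-\frac1a\int_{\{a<-\varrho<2a\}}v^2dx .
\]
To justify it, insert a cutoff at radius $R$. By the decay of $v$ and $\nabla v$, the resulting errors are $O(R^{1-d})$ as $R\to\infty$. Letting $a\downarrow0$ and using \eqref{eq:shell} proves \eqref{eq:green}.

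To bound $M$, apply Lemma \ref{lem:drift} to $w^2$ and use Cauchy--Schwarz:
\begin{equation}\label{eq:M1}
rM\le d\int_{K^\circ}\varrho\,w^2dm+2D\sqrt M\Big(\int_{K^\circ}\varrho^2\abs G^2dm\Big)^{1/2}.
\end{equation}
Let $\tau=(\varrho-a)_+$, so that $\tau\le r$ and $J_\tau\le J$. By \eqref{eq:m} and \eqref{eq:cacc},
\begin{align*}
\int\tau w^2dm&\le\int_K\big(w^2+2\tau\abs w\abs{\nabla w}\big)dx\le2\int_Kw^2dx+rJ,\\
\int\tau^2\abs G^2dm&\le\int_K\big(2\tau\abs G^2+2\tau^2\abs G\abs{\nabla G}\big)dx\le8J .
\end{align*}
Let $a\downarrow0$ and substitute in \eqref{eq:M1}. Since $2D\sqrt{8MJ}\le rM/2+16D^2J/r$,
\begin{equation}\label{eq:M2}
M\le\frac{4d}{r}\int_Kw^2dx+\Big(2d+\frac{32D^2}{r^2}\Big)J .
\end{equation}

It remains to replace $w$ by $Tf$. For $z\in K^\circ$ we have $w(z)-Tf(z)=\int_\lambda^1z\cdot(\nabla w)(tz)\,dt$. By Minkowski's inequality and \eqref{eq:dilate},
\[
\Big(\int_K(w-Tf)^2dx\Big)^{1/2}\le D\int_\lambda^1\sqrt{\frac{2J}{(1-t)r}}\,dt=2D\sqrt{\frac{J}{rd}} .
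\]
So $\int_Kw^2\le2\int_K(Tf)^2+8D^2J/(rd)$. Combining this with \eqref{eq:jump}, \eqref{eq:green}, \eqref{eq:M2} and \eqref{eq:square},
\begin{align*}
\int_{\partial K}f^2dS\le2M+4(J+J')
&\le\frac{16d}{r}\int_K(Tf)^2dx+\Big(4d+\frac{128D^2}{r^2}\Big)J+4(J+J')\\
&\le\frac{16d}{r}\int_K(Tf)^2dx+\Big(12d+\frac{384D^2}{r^2}+12\Big)S\,\cE(f).
\end{align*}
The last parenthesis is at most $\beta$. Dividing by $S$ proves (b).
\end{proof}

\section{Appendix}

In a thin body the billiard alternates between two nearly parallel sides, so $P$ can have spectrum close to $-1$. Here we prove \eqref{eq:bottom}, which says that this effect does not change the order of the rate.

We use the following consequence of \eqref{eq:top} twice. Let $\cG$ be an event of probability at least $q$, on any probability space carrying $X_0\sim\sigma$. With $s=\norm f_{L^1(\sigma)}$, we have $qs^2\le2\E[f(X_0)^21_\cG]+2\Var_\sigma\abs f$ and $\norm f^2_{L^2(\sigma)}=s^2+\Var_\sigma\abs f$. Also $\cE(\abs f)\le\cE^+(f)$. Applying \eqref{eq:top} to $\abs f$ gives
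\begin{equation}\label{eq:event}
q\norm f^2_{L^2(\sigma)}\le2\,\E\big[f(X_0)^21_\cG\big]+C\,\frac{d^2C_P}{r^2}\,\cE^+(f).
\end{equation}

\subsection{The planar case}

\begin{lemma}\label{lem:planar}
If $d=2$, then $\cE^+(f)\ge c\,(r/D)^2\norm f^2_{L^2(\sigma)}$ for all $f\in L^2(\sigma)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Assume that, after a translation, $\ball^2\subseteq K\subseteq2\ball^2$. Three extreme points of $K$ cut $\partial K$ into three open arcs. Pick a point $x_i$ in each. Both boundary arcs joining $x_i$ to $x_j$ pass through an extreme point, so neither is a segment. Hence the three midpoints $(x_i+x_j)/2$ lie in $K^\circ$, and
\[
\max_{x_1,x_2,x_3\in\partial K}\ \min_{i<j}\ \varrho\Big(\frac{x_i+x_j}{2}\Big)>0 .
\]
The left side is continuous in $K$ for the Hausdorff metric, and the bodies under consideration form a compact set. So it is at least $2\alpha$, for a universal $\alpha>0$.

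Take a maximizing triple, and a boundary arc $\Gamma_i\ni x_i$ of length $\alpha$ for each $i$. If $x\in\Gamma_i$ and $y\in\Gamma_j$ with $i\ne j$, then $\varrho((x+y)/2)\ge\alpha$. Both inner products in \eqref{eq:kernel} are then at least $2\alpha$, and so $\mathsf k(x,y)\ge\alpha^2/32$. Integrate the inequality
\[
4f(x)^2\le3\big[(f(x)+f(y))^2+(f(y)+f(z))^2+(f(z)+f(x))^2\big]
\]
over $\Gamma_1\times\Gamma_2\times\Gamma_3$. This gives $\int_{\Gamma_1}f^2d\sigma\le C\cE^+(f)$. Since $\sigma(\Gamma_1)\ge\alpha/(4\pi)$ and $C_P/r^2\le C$, inequality \eqref{eq:event} yields $\norm f^2_{L^2(\sigma)}\le C\cE^+(f)$.

\medskip\noindent\textbf{Step 2.} In general, John's theorem gives, after a translation, $K=\Lambda K'$ with $\ball^2\subseteq K'\subseteq2\ball^2$. The singular values $s_1\ge s_2$ of the linear map $\Lambda$ satisfy $s_1\le D/2$ and $s_2\ge r/2$. Under the substitution $x=\Lambda x'$, $y=\Lambda y'$,
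\[
\iprod{x-y,n(x)}dS(x)=s_1s_2\iprod{x'-y',n'(x')}dS'(x'),
\]
where primes refer to $K'$. Moreover, $\abs{x-y}\le s_1\abs{x'-y'}$ and $dS\le s_1dS'$. By \eqref{eq:kernel} and Step 1,
\[
S\,\cE^+(f)\ge\frac{s_2^2}{s_1}\,S'\,\cE^+_{K'}(f\circ\Lambda)\ge c\,\frac{s_2^2}{s_1}\int_{\partial K'}(f\circ\Lambda)^2dS'\ge c\,\frac{s_2^2}{s_1^2}\int_{\partial K}f^2dS .
\]
As $s_2/s_1\ge r/D$, the lemma follows.
\end{proof}

\subsection{Remaining proofs}

\begin{lemma}\label{lem:moment}
If $b$ is the barycenter of $K$, then $\int\abs{x-b}^2d\sigma(x)\le36\,d\,C_P$.
\end{lemma}

\begin{proof}
Write $Z\sim\mu$ as $Z=U\Xi$, with $\Xi\in\partial K$ and $U\in[0,1]$. Then $\mathrm P(U\le t)=t^d$, so by \eqref{eq:CP},
\[
\E\abs{\Xi-Z}^2\le D^2\,\E(1-U)^2\le2D^2/d^2\le16C_P .
\]
Let $R_0=\E\abs{Z-b}\le\sqrt{d\,C_P}$. The Poincar\'e inequality gives $\Var\abs{Z-b}\le C_P$. Hence $\E(\abs{\Xi-b}-R_0)^2\le25C_P$. The law of $\Xi$ has density $x\cdot n(x)/(d\cdot V)$ with respect to $dS$, so it dominates $\sigma/\kappa\ge\sigma/d$. Thus $\int(\abs{x-b}-R_0)^2d\sigma\le25\,d\,C_P$, and the triangle inequality in $L^2(\sigma)$ concludes.
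\end{proof}

\begin{proof}[Proof of \eqref{eq:bottom}]
The idea is to realize one step of the billiard inside a random planar section of $K$, which is not too thin with probability at least $1/4$.

A uniform $\theta\in\sph^{d-1}$ can be generated by choosing a uniform two-dimensional subspace $\Pi$, and then a uniform unit vector in $\Pi$. Doing so in \eqref{eq:lines} defines a joint law for $(\Pi,\theta,y,X_0,X_1)$. Let $H$ be the plane $y+\Pi$, and write $H=z+\Pi$ with $z\in\Pi^\perp$. Since $\theta^\perp=\Pi^\perp\oplus(\Pi\cap\theta^\perp)$, Fubini's theorem and the planar case of \eqref{eq:lines} show the following.
\begin{enumerate}[(i)]
\item The law of $H$ is $a_2(a_dS)^{-1}\,\mathrm{Per}(K\cap H)\,dz\,d\Pi$, on the planes that meet $K^\circ$. Here $\mathrm{Per}$ denotes perimeter.
\item Given $H$, the pair $(X_0,X_1)$ is a step of the stationary billiard in the planar body $K\cap H$.
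\item Given $X_0$, the direction $\theta$ follows the cosine law, and $\Pi$ is spanned by $\theta$ and a uniform unit vector $\theta'\in\theta^\perp$.
\end{enumerate}

First we bound the inradius of the section. The normalization in (i) is valid for every convex body, in particular for $\lambda K$ with $\lambda=1-1/(2d)$. By monotonicity of the perimeter, $H$ meets $\lambda K$ with probability at least $\lambda^{d-1}\ge1/2$. When it does, \eqref{eq:shrink} shows that $K\cap H$ contains a disc of radius $r/(2d)$.

Next we bound the diameter $D_H$ of the section. Its perimeter is at most $\pi D_H$. Any point of $H$ is at distance at least $D_H/2$ from some boundary point of the section, and hence at distance at least $D_H/4$ from a boundary arc of length $D_H/2$. Writing $\mathrm{pr}_\Pi$ for the orthogonal projection onto $\Pi$, we get from (ii) that
\[
D_H^2\le32\pi\,\E\big[\abs{\mathrm{pr}_\Pi(X_0-b)}^2\bigm|H\big].
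\]
Under the cosine law the tangential part of $\theta$ is uniform in a $(d-1)$-dimensional unit ball. So the second moment matrix of $\theta$ has eigenvalues $1/(d+1)$ and $2/(d+1)$. That of $\theta'$ is at most $I/(d-1)$. By (iii) and Lemma \ref{lem:moment},
\[
\E D_H^2\le32\pi\cdot\frac4d\,\E\abs{X_0-b}^2\le C\,C_P .
\]

By Markov's inequality there is therefore an event $\cG$, determined by $H$ and of probability at least $1/4$, on which $K\cap H$ has inradius at least $r/(2d)$ and $D_H^2\le C\,C_P$. Conditioning on $H$, and using (ii) and Lemma \ref{lem:planar},
\[
\cE^+(f)\ge\frac{c\,r^2}{d^2C_P}\,\E\big[f(X_0)^21_\cG\big].
\]
Substituting this in \eqref{eq:event} with $q=1/4$ proves \eqref{eq:bottom}, and with it Theorem \ref{thm:gap}.
\end{proof}

\end{document}
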